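\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\ptl{\partial}
\def\C{\mathbb{C}}
\def\cB{{\cal B}}
\def\cR{{\cal R}}
\def\cZ{{\cal Z}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\hfill Claude. Autonomous unpublished manuscript\\

\noindent
{\Large {\bf Tau-functions of the BKP and DKP hierarchies that are polynomial in the first time}}
\vskip 9 mm

\begin{abstract}
We classify the tau-functions of the BKP, DKP and MDKP hierarchies that are polynomial in $t_1$, and the solutions of the single BKP equation that are rational in $t_1$ and vanish at infinity. The BKP tau-functions that are monic of degree $n$ in $t_1$ are Pfaffians of $2n\times 2n$ matrices of degree one in the times. They correspond bijectively to the points of a smooth affine variety of dimension $2n$.
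\end{abstract}

\section{Introduction}
The BKP hierarchy \cite{DJKM}, \cite{JM} is the orthogonal counterpart of Sato's KP hierarchy \cite{S}. It is a system of Hirota equations for a function $\tau(t)$ of $t=(t_1,t_3,t_5,\ldots)$, the first of which is the BKP equation
\begin{equation}\label{first}
P(D)\,\tau\cdot\tau=0,\qquad P(D)=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5 .
\end{equation}
Y.~You \cite{You}, \cite{You2} showed that the Schur $Q$-polynomials solve this hierarchy and the related DKP and MDKP hierarchies. V.~Kac and J.~van de Leur \cite{KvdL} found all polynomial tau-functions of the three hierarchies. Those in the Schubert cell $C_\lambda$ arise from the Pfaffian formula for $Q_\lambda$ by adding constants to the arguments of its entries; many choices of constants give the same function. Generating series for these tau-functions were given in \cite{KRvdL}, and the reductions of Sawada--Kotera type were treated in \cite{KvdLSK}.

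Polynomial tau-functions give only a part of the rational solutions. They miss, for instance, the lumps of \cite{GN}, whose tau-functions are polynomial in $t_1$ but involve infinitely many times. For KP the larger class is well understood. After the work of Airault, McKean and Moser \cite{AMM}, Krichever \cite{Kr} and Shiota \cite{Sh}, G.~Wilson \cite{W} described it by the determinants $\det(\sum kt_kZ^{k-1}-X)$, where $[Z,X]-1$ has rank one. For BKP, Rudneva and Zabrodin \cite{RZ} derived equations of motion for the zeros of $\tau$, assumed to be distinct, and Zabrodin \cite{Z} recovered these equations from Calogero--Moser particles joined in pairs. To our knowledge no classification was available.

Here we give one. Let $\cB_n$ be the set of isomorphism classes of quadruples $b=(V,X,Z,u)$, where $V$ is a symplectic space of dimension $2n$, the operator $X$ is self-adjoint, $Z$ is skew-adjoint, $u\in V$, and
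\begin{equation}\label{CM}
[Z,X]=1+u\wedge Zu .
\end{equation}
(The notation is explained in Section 3.) Put
\begin{equation}\label{tau}
\tau_b(t)=\Pf\Big(\sum_{k\ {\rm odd}}kt_kZ^{k-1}-X\Big).
\end{equation}
We prove that $b\mapsto\tau_b$ is a bijection from $\cB_n$ onto the set of BKP tau-functions that are monic polynomials of degree $n$ in $t_1$, and that every tau-function polynomial in $t_1$ is an exponential times some $\tau_b$. The tau-functions of \cite{KvdL} are those with $Z$ nilpotent, and their Schubert cell is read off from the eigenvalues of a matrix (Theorem \ref{main}). The DKP and MDKP hierarchies are covered by Theorem \ref{thD}.

In fact the higher equations of the hierarchy are not needed. Every solution of the single equation (\ref{first}) that is monic in $t_1$ is the restriction of exactly one $\tau_b$ (Theorem \ref{single}). No assumption is made on the zeros. This matters, since there are solutions such as $(t_1^3-12t_3)^2$, a multiple of $Q_{(4,2)}$, all of whose zeros are multiple at all times.

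The shape of (\ref{CM}) and (\ref{tau}), the trace arguments and the use of low rank perturbations are modelled on \cite{W}. Completeness is proved differently, by solving a Cauchy problem for (\ref{first}).

\section{The BKP, DKP and MDKP hierarchies in the bosonic picture}
Throughout, $k$ runs over the positive odd integers, $x=t_1$ and $\ptl_k=\ptl/\ptl t_k$. We give $t_k$ the weight $k$ and work in the ring
\[
\cR=\C[[t_3,t_5,\ldots]][x]\subset\C[[t_1,t_3,t_5,\ldots]].
\]
The words {\it monic} and {\it leading coefficient} refer to the variable $x$. By $\Res f(z)dz$ we mean the coefficient of $z^{-1}$, rational functions being expanded at infinity. Let $\xi(t,z)=\sum_kt_kz^k$ and $[z^{-1}]=(z^{-1},z^{-3}/3,\ldots)$, and define operators $\Gamma_j$ by
\[
\Gamma(z)\tau=e^{\xi(t,z)}\tau(t-2[z^{-1}])=\sum_{j\in\mathbb Z}z^j\,\Gamma_j\tau .
\]
The operator $\Gamma_j$ raises the weight by $j$. It equals $\sqrt2\,\phi_{-j}$, where the $\phi_j$ are the neutral fermions of \cite{KvdL}, so that $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2(-1)^i\delta_{i,-j}$. Let $S=\sum_j(-1)^j\Gamma_j\otimes\Gamma_{-j}$, that is,
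\[
S(\sigma\otimes\tau)=\Res\, e^{\xi(t-t',z)}\sigma(t-2[z^{-1}])\,\tau(t'+2[z^{-1}])\frac{dz}z .
\]
A non-zero power series $\tau$ is a {\it BKP tau-function} if
\begin{equation}\label{BKP}
S(\tau\otimes\tau)=\tau\otimes\tau .
\end{equation}
In the bosonization of \cite[Section 5]{KvdL}, the DKP tau-functions in the two half-spin modules are $\tau$ and $\tau\theta$, where $\theta$ is a Grassmann variable and $\tau$ satisfies (\ref{BKP}). The MDKP hierarchy is the following equation for a pair of BKP tau-functions:\footnote{In the November 2018 text of \cite{KvdL} the right-hand side is printed as $\tau_1\otimes\tau_0$. The fermionic equation of that paper gives (\ref{MDKP}); compare the pair $(1,t_1)$.}
\begin{equation}\label{MDKP}
S(\tau_0\otimes\tau_1)=2\tau_1\otimes\tau_0-\tau_0\otimes\tau_1 .
\end{equation}

Define $s_j$ by $\sum_js_j(r)z^j=\exp\sum_{i\ge1}r_iz^i$, and put $\tilde y=(y_1,0,y_3,0,\ldots)$ and $\tilde D=(D_1,0,D_3/3,0,\ldots)$. Replacing $(t,t')$ by $(t+y,t-y)$ turns $S(\sigma\otimes\tau)$ into
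\[
\sum_{j\ge0}s_j(2\tilde y)s_j(-2\tilde D)\,e^{\sum_k y_kD_k}\,\sigma\cdot\tau .
\]
Thus (\ref{BKP}) and (\ref{MDKP}) are systems of Hirota equations. For $k\ge5$, the coefficient of $y_3y_{k-2}$ in (\ref{BKP}) gives $E_k(D)\tau\cdot\tau=0$, where
\begin{equation}\label{Ek}
\begin{aligned}
E_k(D)&=2s_{k+1}(-2\tilde D)+s_3(-2\tilde D)D_{k-2}+s_{k-2}(-2\tilde D)D_3\\
&=\tfrac8kD_1D_k+\mbox{(an even polynomial in }D_1,\ldots,D_{k-2}).
\end{aligned}
\end{equation}
In particular $E_5=\frac8{45}P$.

\begin{lemma}\label{lead}
(a) A BKP tau-function in $\cR$ is the product of a monic BKP tau-function and $c_0e^{c\cdot t}$, where $c_0\ne0$ and $c\cdot t=\sum_{k\ge3}c_kt_k$ with $c_k\in\C$. Multiplying the tau-functions by a common factor $e^{c\cdot t}$ preserves (\ref{BKP}) and (\ref{MDKP}).\\
(b) If two BKP tau-functions in $\cR$ satisfy (\ref{MDKP}), they have the same $c_3,c_5,\ldots$
\end{lemma}
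\begin{proof}
We have $\Gamma(z)e^{c\cdot t}=\kappa(z)e^{c\cdot t}\Gamma(z)$, where $\kappa(z)=\exp(-2\sum c_kz^{-k}/k)$. Since $\kappa(z)\kappa(-z)=1$, the last claim of (a) follows.

Taking the top power of $x$ in each Hirota equation shows that the leading coefficient $f$ of a tau-function is itself a tau-function. Put $f^\pm=f(t\pm2[z^{-1}])$. As $f$ does not depend on $x$, equation (\ref{BKP}) shows that
\[
e^{\sum_{k\ge3}(t_k-t_k')z^k}f^-(t)f^+(t')
\]
has no negative powers of $z$. Setting $t'=t$ gives $f^-f^+=f^2$. Applying $\ptl_k$ and then setting $t'=t$ gives $(\ptl_kf)^-f^+=f\,\ptl_kf$. If $f(0)\ne0$, then $\ptl_kf/f$ is invariant under $t\mapsto t-2[z^{-1}]$, hence constant, and $f=c_0e^{c\cdot t}$. To see that $f(0)\neq0$, let $f_*$ be the component of $f$ of lowest weight. It is a polynomial tau-function independent of $x$. The same argument with rational functions shows that every $\ptl_kf_*/f_*$ is constant, so $f_*$ is constant.

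In (b) the two leading coefficients satisfy (\ref{MDKP}). At $t=(x,0,\ldots)$, $t'=0$ this reads $\Res e^{xz}\kappa_0(z)\kappa_1(-z)dz/z=1$. Hence $\kappa_0=\kappa_1$.
\end{proof}

\begin{lemma}\label{ext}
Two monic BKP tau-functions that agree for $t_7=t_9=\cdots=0$ are equal.
\end{lemma}
\begin{proof}
Call them $\tau$ and $\tilde\tau$, and let $n$ be their common degree. Suppose that they agree for $t_k=t_{k+2}=\cdots=0$, where $k\ge7$. Set $t_j=0$ for $j>k$, and assume that then $\tilde\tau-\tau=t_k^r\delta+O(t_k^{r+1})$ with $\delta\ne0$ independent of $t_k$. Here $r\ge1$ and $\deg_x\delta<n$. Since $E_k$ is even, $E_k(D)(\tilde\tau+\tau)\cdot(\tilde\tau-\tau)=0$. By (\ref{Ek}), the coefficient of $t_k^{r-1}$ gives $D_1\,(\tau|_{t_k=0})\cdot\delta=0$. But the leading coefficient of this expression is $n-\deg_x\delta$ times that of $\delta$, a contradiction. The lemma follows by induction on $k$.
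\end{proof}

\section{The spaces $\cB_n$ and their tau-functions}
Let $(V,\omega)$ be a complex symplectic space of dimension $2n$. Adjoints are defined by $\omega(Tf,g)=\omega(f,T^*g)$. If $M=M^*$, the form $\omega(\cdot,M\cdot)$ is skew-symmetric, and $\Pf M$ denotes its Pfaffian divided by that of $\omega$. Thus $(\Pf M)^2=\det M$ and $\Pf(TMT^*)=\det T\,\Pf M$. For $f,g\in V$ define a self-adjoint operator by
\[
(f\wedge g)v=\omega(g,v)f-\omega(f,v)g .
\]
The Pfaffian of $M+\epsilon f\wedge g$ has degree at most one in $\epsilon$. Computing its derivative at $\epsilon=0$, we get, for $M$ invertible,
\begin{equation}\label{rank2}
\Pf(M+f\wedge g)=\big(1+\omega(g,M^{-1}f)\big)\Pf M .
\end{equation}

Let $b=(V,X,Z,u)\in\cB_n$, so that $X^*=X$, $Z^*=-Z$ and (\ref{CM}) holds. Put
\[
Nv=\omega(u,v)u,\qquad A=X+N .
\]
Then $N^*=-N$ and $u\wedge Zu=-NZ-ZN$. So (\ref{CM}) is equivalent to each of the equations
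\begin{equation}\label{CM2}
[Z,X]=1-NZ-ZN,\qquad ZA-A^*Z=1 .
\end{equation}
Note that $[Z,A]=1-2NZ$. Thus $(A,Z)$ is a Calogero--Moser pair of size $2n$ in the sense of \cite{W}, in agreement with the picture of \cite{Z}.

Write $M(t)=\sum_kkt_kZ^{k-1}-X$. This operator is self-adjoint, and $\tau_b=\Pf M(t)$ is monic of degree $n$. Adding an even polynomial in $Z$ to $X$ preserves (\ref{CM}), and translates the times in $\tau_b$.

Let $M=M(t)$ and $G=(z+Z)^{-1}$, so that $G^*=(z-Z)^{-1}$. Then $M(t-2[z^{-1}])=M-2z(z^2-Z^2)^{-1}$. Since $[M,Z]=1+u\wedge Zu$, we have
\[
\begin{aligned}
(z-Z)M(t-2[z^{-1}])(z+Z)&=(z-Z)M(z+Z)-2z\\
&=(z+Z)M(z-Z)+2z\,u\wedge Zu\\
&=(z+Z)\big(M+2z\,Gu\wedge u\big)(z-Z).
\end{aligned}
\]
In the last step we used $GZu=u-zGu$. Now take Pfaffians, and use (\ref{rank2}) and $\det(z-Z)=\det(z+Z)$. This gives
\begin{equation}\label{wave}
W(t,z):=\frac{\tau_b(t-2[z^{-1}])}{\tau_b(t)}=1+2z\,\omega\big(u,M(t)^{-1}(z+Z)^{-1}u\big).
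\end{equation}

\begin{proposition}\label{istau}
For every $b\in\cB_n$, the function $\tau_b$ is a BKP tau-function.
\end{proposition}
\begin{proof}
In each weight, (\ref{BKP}) involves only finitely many times. So we may take $t$ and $t'$ to be numerical, with finitely many non-zero entries and with $M=M(t)$ and $M'=M(t')$ invertible. The residue is then an integral over a large circle.

Put $a=M^{-1}u$ and $a'=M'^{-1}u$. Then $\omega(u,a)=\omega(u,a')=0$. By (\ref{wave}), $W(t,z)=1+2z\,\omega(a,Gu)$ and $W(t',-z)=1-2z\,\omega(u,Ga')$. Hence
\[
W(t,z)W(t',-z)=1+2z\,\omega\big(a,(GM'-MG-2zGNG)a'\big).
\]
By (\ref{CM2}),
\[
[M,G]=-G[M,Z]G=-G^2+GN+NG-2zGNG .
\]
As $Na'=0$ and $\omega(a,N\,\cdot)=0$, we obtain
\[
W(t,z)W(t',-z)=1+2z\,\omega\big(a,(G^2-G(M-M'))a'\big).
\]
Let $E(z)=e^{\xi(t-t',z)}$. Then $\rho=E'/E$ is an even polynomial, and $M-M'=\rho(-Z)$. Therefore
\[
E\,\big(G^2-G(M-M')\big)=-\frac d{dz}(EG)+EG\big(\rho(z)-\rho(-Z)\big).
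\]
The last term is entire, so this expression has integral zero. Hence $\Res E(z)W(t,z)W(t',-z)dz/z=E(0)=1$, which is (\ref{BKP}).
\end{proof}

For a word $\alpha$ in $X$ and $Z$, put $\langle\alpha\rangle=\omega(u,\alpha u)$. By (\ref{wave}) and (\ref{CM2}),
\begin{equation}\label{moments}
W((x,0,0,\ldots),z)=1+2\sum_{i,j\ge0}(-1)^j\langle X^iZ^j\rangle x^{-i-1}z^{-j},
\end{equation}
\begin{equation}\label{reorder}
\langle\alpha ZX\beta\rangle=\langle\alpha XZ\beta\rangle+\langle\alpha\beta\rangle-\langle\alpha\rangle\langle Z\beta\rangle-\langle\alpha Z\rangle\langle\beta\rangle .
\end{equation}

\begin{proposition}\label{inj}
Two quadruples with the same function $\tau_b$ are isomorphic, and the isomorphism is unique.
\end{proposition}
\begin{proof}
Let $U$ be the span of the vectors $\alpha u$. On $V/U$ equation (\ref{CM}) becomes $[Z,X]=1$, and taking the trace gives $U=V$. This proves uniqueness of the isomorphism.

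By (\ref{moments}), $\tau_b$ determines all $\langle X^iZ^j\rangle$. By (\ref{reorder}) and induction on the length and the number of inversions of a word, it determines all $\langle\alpha\rangle$. So it determines all $\omega(\alpha u,\beta u)=\langle\alpha^*\beta\rangle$. Now $V$ is the quotient of the free algebra on $X,Z$ by the radical of this bilinear form. The operators act by left multiplication, and $u$ is the class of $1$.
\end{proof}

\section{Rational solutions of the BKP equation}
In this section only $x,t_3,t_5$ occur, and $\tau_b$ stands for its restriction to $t_7=t_9=\cdots=0$. By Lemma \ref{ext} and Proposition \ref{inj}, this restriction still determines $b$.

Fix a polynomial
\[
p(x)=\prod_{i=1}^r(x-x_i)^{m_i},\qquad m_i\in\{1,2\},\quad \sum_im_i=n,
\]
with distinct roots $x_i\in\C$. If $\tau\in\C[[t_3,t_5]][x]$ is monic and $\tau(x,0,0)=p(x)$, we call the $n$ numbers
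\[
(\ptl_3^j\tau)(x_i,0,0),\qquad 1\le i\le r,\quad 1\le j\le m_i,
\]
the {\it Cauchy data} of $\tau$.

\begin{lemma}\label{uniq}
A monic solution $\tau\in\C[[t_3,t_5]][x]$ of (\ref{first}) with $\tau(x,0,0)=p(x)$ is determined by its Cauchy data.
\end{lemma}
\begin{proof}
Suppose that $\tau$ and $\tilde\tau$ have the same data and that $\delta=\tilde\tau-\tau\ne0$. Then $\deg_x\delta<n$ and $P(D)(\tilde\tau+\tau)\cdot\delta=0$.

Among the monomials in $t_3,t_5$ that occur in $\delta$, choose one of least weight $e$. Its coefficient is a polynomial in $x$ not divisible by $p$. So at some root of $p$, of multiplicity $m$ say, it vanishes to order less than $m$. Translate $x$ so that this root is $0$, and let $\delta_*$ be the component of $\delta$ of lowest weight in $x,t_3,t_5$. Its weight is at most $e+m-1$, so $\deg_x\delta_*<m$.

Since $m<3$, the component of $\tilde\tau+\tau$ of lowest weight is a non-zero multiple of $x^m$. As $P$ is homogeneous, $P(D)\,x^m\cdot\delta_*=0$. For $f,g\in\C[t_3,t_5]$ we compute
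\[
\begin{aligned}
P(D)\,x\cdot f&=-9\ptl_5f-5x\,\ptl_3^2f,\\
P(D)\,x^2\cdot(f+gx)&=-30\ptl_3g-18x\,\ptl_5f-x^2(5\ptl_3^2f+9\ptl_5g)-5x^3\ptl_3^2g .
\end{aligned}
\]
So if $m=1$, then $\delta_*$ is a multiple of $1$ or $t_3$. If $m=2$, it is a multiple of one of
\[
1,\qquad x,\qquad t_3,\qquad 9t_3^2-10xt_5 .
\]
The cases $1$ and $x$ contradict $\delta(x,0,0)=0$. The other cases contradict the equality of the Cauchy data.
\end{proof}

To show that all Cauchy data occur, we use a variant of the counting argument of Ax \cite{Ax}.

\begin{lemma}\label{count}
Let $\pi:\C^{2n}\to\C^n$ and $\mu:\C^n\times\C^{2n}\to\C^{2n}$ be polynomial maps. Suppose that whenever $\pi(Z)=\pi(Z')$ there is exactly one $\gamma\in\C^n$ with $Z'=\mu(\gamma,Z)$. Then $\pi$ is surjective.
\end{lemma}
\begin{proof}
For fixed $n$ and bounded degrees, the assertion is a first order sentence in the language of fields. By the Lefschetz principle it suffices to prove it over the algebraic closure of each finite field. Given a point $c$ of the target, let $\mathbb F_q$ contain its coordinates and the coefficients of $\pi$ and $\mu$. If $Z,Z'\in\mathbb F_q^{2n}$ have the same image, the corresponding $\gamma$ is unique, hence fixed by the $q$-th power map. So the fibres of $\pi:\mathbb F_q^{2n}\to\mathbb F_q^n$ have at most $q^n$ points. Therefore all $q^n$ fibres are non-empty, including the one over $c$.
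\end{proof}

\begin{proposition}\label{cauchy}
Every $n$-tuple of complex numbers is the tuple of Cauchy data of exactly one monic solution $\tau\in\C[[t_3,t_5]][x]$ of (\ref{first}) with $\tau(x,0,0)=p(x)$. This solution equals $\tau_b$ for a unique $b\in\cB_n$.
\end{proposition}
\begin{proof}
By Lemma \ref{uniq}, it remains to find $b$ with $\tau_b(x,0,0)=p(x)$ and given Cauchy data. Let
\[
V=p(s)^{-1}\C[s]\,/\,p(s)\C[s].
\]
Write $f=f_++f_-$, where $f_+$ is a polynomial and $f_-$ vanishes at infinity. Put
\[
\omega(f,g)=\Res\,(f_+g_--f_-g_+)ds,\qquad Xf=sf_++(sf_-)_-,\qquad u=1 .
\]
The form $\omega$ is symplectic, $X$ is self-adjoint, and $\Pf(x-X)=p(x)$. Moreover $Nf=\Res f_-\,ds=(sf_-)_+$. So $A=X+N$ is multiplication by $s$. It has the cyclic vector $1/p$ and the minimal polynomial $p^2$.

Skew-adjoint operators $Z$ correspond to symmetric forms $\beta(f,g)=\omega(f,Zg)$. In these terms (\ref{CM2}) reads
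\[
\beta(f,Ag)-\beta(Af,g)=\omega(f,g).
\]
The left-hand side defines a linear map from symmetric forms to skew-symmetric forms. A form in its kernel is determined by the functional $\beta(1/p,\cdot)$, so the kernel has dimension at most $2n$ (cf.\ \cite{TZ}). The dimensions of the two spaces of forms differ by $2n$. Hence the map is onto, and the solutions $Z$ form an affine space $\cZ$ of dimension $2n$. Let $\pi:\cZ\to\C^n$ be the polynomial map that sends $Z$ to the Cauchy data of $\tau_{(V,X,Z,u)}$.

For a polynomial $\gamma(s)$ of degree less than $n$, let $g_\gamma$ be multiplication by $1+\gamma p$ on $V$. Thus $g_\gamma f=f+\gamma pf_-$, where $\gamma pf_-$ is a polynomial, and so $g_\gamma$ preserves $\omega$. It fixes $u$ and commutes with $A$, hence with $N$ and $X$. Its inverse is $g_{-\gamma}$. Therefore $\mu(\gamma,Z)=g_\gamma Zg_{-\gamma}$ is a polynomial map $\C^n\times\cZ\to\cZ$.

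Suppose that $\pi(Z)=\pi(Z')$. By Proposition \ref{istau} and Lemmas \ref{uniq} and \ref{ext}, the two quadruples have the same tau-function. By Proposition \ref{inj}, there is a unique isomorphism $g$ between them. It commutes with the cyclic operator $A$, so it is multiplication by a polynomial. This polynomial is congruent to $1$ modulo $p$, because $gu=u$. Hence $g=g_\gamma$ for exactly one $\gamma$. By Lemma \ref{count}, $\pi$ is surjective.
\end{proof}

We now remove the restriction on the zeros. Let $F$ be the field of fractions of $\C[[t_3,t_5]]$. By Taylor expansion it contains the field of meromorphic functions on any domain in $\C^2$. Denote $\ptl_1$ by a prime. For $v=\tau'/\tau$, equation (\ref{first}) divided by $2\tau^2$ reads $K(v)=5\ptl_3^2\log\tau$, where
\[
K(v)=9\ptl_5v+v^{(5)}-5\ptl_3v''+30v'v'''-30v'\ptl_3v+60(v')^3 .
\]
So $v$ satisfies the BKP equation in potential form:
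\begin{equation}\label{pot}
K(v)'=5\ptl_3^2v .
\end{equation}

\begin{theorem}\label{single}
(a) The solutions $v\in F(x)$ of (\ref{pot}) that vanish at $x=\infty$ are exactly the functions
\[
v=\ptl_1\log\Pf\big(x+3t_3Z^2+5t_5Z^4-X\big),\qquad b=(V,X,Z,u)\in\cB_n,\quad n\ge0 .
\]
(b) A non-zero $\tau\in F[x]$ with leading coefficient $f$ solves (\ref{first}) if and only if $\ptl_3^2\log f=0$ and $\tau=f\tau_b$ for some $b$.\\
In both cases $b$ is unique.
\end{theorem}
\begin{proof}
If $\tau\in F[x]$ has leading coefficient $f$ and $v=\tau'/\tau$, then $K(v)$ and $\ptl_3^2\log(\tau/f)$ vanish at $x=\infty$. So (\ref{first}) is equivalent to (\ref{pot}) together with $\ptl_3^2\log f=0$. Hence (b) follows from (a). By Proposition \ref{istau} the functions in (a) are solutions, and uniqueness of $b$ was noted above.

Let $v$ be a solution as in (a). The derivations $\ptl_3,\ptl_5$ extend to the algebraic closure $\overline F$. We first make the usual analysis of leading terms at a pole $q\in\overline F$. Let $v=c(x-q)^{-d}+\cdots$ with $c\ne0$. Then $\ptl_3^2v$ has a pole of order at most $d+2$. If $d\ge2$, the term $60(v')^3$ gives $K(v)$ a pole of order $3d+3$, which contradicts (\ref{pot}). So $d=1$, and
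\[
K(v)=-60c(c-1)(c-2)(x-q)^{-6}+\cdots,
\]
which forces $c\in\{1,2\}$. Thus $v=\tau'/\tau$ for a unique monic $\tau\in\overline F[x]$, and $\tau$ has no triple root. By Galois invariance $\tau\in F[x]$, and it solves (\ref{first}).

Next we show that $\tau$ is a polynomial in $t_3$ and $t_5$. The series
\[
\hat\tau=\sum_{i,j\ge0}\ptl_3^i\ptl_5^j\tau\;\frac{y_3^iy_5^j}{i!\,j!}\in\overline F[[y_3,y_5]][x]
\]
is a monic solution of (\ref{first}) in the variables $x,y_3,y_5$, with $\overline F$ as the field of scalars. It has no triple root at $y_3=y_5=0$. The field $\overline F$ is algebraically closed, of characteristic zero, and has the cardinality of $\C$, so it is isomorphic to $\C$. Proposition \ref{cauchy} is a purely algebraic statement, and therefore applies to $\hat\tau$. It shows that $\hat\tau$ is a polynomial in $y_3,y_5$. So all derivatives of $\tau$ of high order vanish, and $\tau\in\C[x,t_3,t_5]$.

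Since $\tau$ has no triple root in $\overline F$, we can choose $a_3,a_5\in\C$ such that $\tau(x,a_3,a_5)$ has no triple root. By Proposition \ref{cauchy}, $\tau(x,t_3+a_3,t_5+a_5)=\tau_b$ for some $b\in\cB_n$. It remains to replace $X$ by $X+3a_3Z^2+5a_5Z^4$.
\end{proof}

\begin{example}\label{ex}
{\rm Let $x_1,\ldots,x_n$ be distinct and let $\eta_1,\ldots,\eta_n$ be arbitrary. Put $L_{ij}=(x_i-x_j)^{-1}$ for $i\ne j$ and $L_{ii}=0$. Let $X_0$, $H$, $\Delta$ be the diagonal matrices with entries $x_i$, $\eta_i$, $\sum_jL_{ij}$ respectively. In a basis $e_1,\ldots,e_n,f_1,\ldots,f_n$ with $\omega(e_i,f_j)=\delta_{ij}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$, take
\[
X=\begin{pmatrix}X_0&0\\0&X_0\end{pmatrix},\qquad
Z=\begin{pmatrix}L-\Delta&H\\1&L+\Delta\end{pmatrix},\qquad u=\sum_ie_i .
\]
Then $Zu=\sum_if_i$. Both sides of (\ref{CM}) are block diagonal with blocks $1-J$, where all entries of $J$ equal $1$. So we have a point $b\in\cB_n$.

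The zeros $x_i(t_3)$ of $\tau_b(x,t_3,0)$ are the eigenvalues of $X-3t_3Z^2$, each of which occurs twice. At $t_3=0$ their velocities are
\[
\dot x_i=-3\eta_i-3\sum_{j\ne l}L_{ij}L_{il},
\]
and these can be prescribed freely. By Proposition \ref{cauchy}, every $b$ for which $\Pf(x-X)$ has simple roots is of this form. The residue of $K(v)-5\ptl_3^2\log\tau_b$ at $x=x_i$ gives the rational Rudneva--Zabrodin system \cite{RZ}
\[
\ddot x_i=12\sum_j(\dot x_i+\dot x_j)L_{ij}^3-144\sum_{j\ne l}L_{ij}^2L_{il}^3 .
\]
So the eigenvalues of $X-3t_3Z^2$ solve this system for all initial conditions.}
\end{example}

\section{Tau-functions of the BKP hierarchy and Schubert cells}
By \cite[Proposition 3]{KvdL}, the set of polynomial BKP tau-functions is the disjoint union of the Schubert cells $C_\lambda$, labelled by strict partitions $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$. The cell $C_\lambda$ consists of the non-zero multiples of the polynomials $v_1\cdots v_\ell1$, where $v_i=\Gamma_{\lambda_i}+\sum_{j<\lambda_i}a_{ij}\Gamma_j$. So the component of highest weight of an element of $C_\lambda$ is a non-zero multiple of $Q_\lambda=\Gamma_{\lambda_1}\cdots\Gamma_{\lambda_\ell}1$. We shall use Schur's formula (see \cite[III.8]{Mac})
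\begin{equation}\label{schur}
Q_\lambda(x,0,0,\ldots)=\frac{x^{|\lambda|}}{\lambda_1!\cdots\lambda_\ell!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}

\begin{theorem}\label{main}
(a) The BKP tau-functions that are polynomial in $t_1$ are exactly the functions
\[
\tau=c_0\exp\Big(\sum_{k\ge3}c_kt_k\Big)\Pf\Big(\sum_kkt_kZ^{k-1}-X\Big),
\]
where $c_0\ne0$, $c_k\in\C$, and $b=(V,X,Z,u)\in\cB_n$ for some $n\ge0$. The constants and the point $b$ are determined by $\tau$.\\
(b) The function $\tau$ is a polynomial if and only if $c_3=c_5=\cdots=0$ and $Z$ is nilpotent.\\
(c) In that case $\tau\in C_\lambda$ if and only if the eigenvalues of $AZ$, with multiplicities, are
\[
1-\lambda_i,\ 2-\lambda_i,\ \ldots,\ \lambda_i-1,\ \lambda_i\qquad(i=1,\ldots,\ell).
\]
In particular, the nilpotent locus of $\cB_n$ is in bijection with $\coprod_{|\lambda|=n}C_\lambda/\C^\times$.
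\end{theorem}
\begin{proof}
(a) These functions are tau-functions by Proposition \ref{istau} and Lemma \ref{lead}. Conversely, by Lemma \ref{lead} we may assume that $\tau$ is monic. Its restriction to $t_7=t_9=\cdots=0$ solves (\ref{first}), so by Theorem \ref{single} it is the restriction of some $\tau_b$. By Lemma \ref{ext}, $\tau=\tau_b$. Uniqueness follows from Proposition \ref{inj}.

(b) The condition is clearly sufficient. If $\tau$ is a polynomial, so is its leading coefficient, and hence $c_k=0$ for $k\ge3$. The coefficient of $x^{n-1}$ in $\tau_b$ is $\frac12\tr(\sum_{k\ge3}kt_kZ^{k-1}-X)$. Odd powers of $Z$ have trace zero. So $\tr Z^j=0$ for all large $j$, and $Z$ is nilpotent.

(c) Different partitions give different lists of eigenvalues. So it suffices to compute the spectrum of $T=AZ$ when $\tau_b\in C_\lambda$. By (\ref{schur}), $n=|\lambda|$, and $\tau_b$ has no component of weight greater than $n$. Hence (\ref{moments}) gives $\langle X^iZ^j\rangle=0$ for $j\ge i+2$.

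Let $m>\lambda_1$ be an integer. We compute $m!$ times the coefficient of $x^{n+m}$ in $\Gamma_m\tau_b$ in two ways: by (\ref{schur}) for the partition $(m,\lambda_1,\ldots,\lambda_\ell)$, and by (\ref{moments}). This gives
\begin{equation}\label{two}
\prod_{i=1}^\ell\frac{m-\lambda_i}{m+\lambda_i}=1+2\sum_{j\ge1}\frac{(-1)^j\langle X^{j-1}Z^j\rangle}{(m+1)\cdots(m+j)} .
\end{equation}
The sum is finite, so this is an identity of rational functions of $m$.

Define the {\it excess} of a word as the number of letters $Z$ minus the number of letters $X$. By (\ref{reorder}) and induction, $\langle\alpha\rangle=0$ for every word of excess at least $2$. Let $U_r$ be the span of the vectors $\alpha u$ with $\alpha$ of excess at least $r$. Then $NU_2=0$ and $NV\subset U_0$, so $T$ preserves $U_0$. On $U_1$ we have $NZ=0$, that is, $AZ=ZA-1$. Hence $TZ=Z(T-1)$ on $U_0$, and $AZ^j=Z^{j-1}(T-j+1)$ on $U_0$ for $j\geq1$. Therefore
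\[
A^{j-1}Z^ju=Zu_j,\qquad\mbox{where }u_1=u,\quad u_{j+1}=(T-j)u_j .
\]
Since $\omega(u,X^iu)=0$ for all $i$, we have $(A^*)^iu=X^iu$. Thus $\langle X^{j-1}Z^j\rangle=\omega(u,Zu_j)$.

From $(m+T)u_j=u_{j+1}+(m+j)u_j$ we get by telescoping, as series in $m^{-1}$,
\[
(m+T)^{-1}u=\sum_{j\ge1}\frac{(-1)^{j-1}u_j}{(m+1)\cdots(m+j)} .
\]
So the right-hand side of (\ref{two}) equals
\[
1-2\omega\big(u,Z(m+T)^{-1}u\big)=\frac{\det(m+T-2NZ)}{\det(m+T)}=\frac{\chi(m-1)}{\chi(m)} .
\]
Here $\chi(m)=\det(m+AZ)=\det(m+ZA)$, and we used $T-2NZ=ZA-1$. A monic polynomial $\chi$ is determined by this ratio. Hence $\chi(m)=\prod_i\prod_{j=1-\lambda_i}^{\lambda_i}(m+j)$.
\end{proof}

\begin{corollary}
(a) A monic solution of (\ref{first}) of degree $n$ is the restriction of a polynomial BKP tau-function if and only if its homogeneous part of highest ordinary degree is $x^n$.\\
(b) Let $v$ be a solution as in Theorem \ref{single}(a) that does not depend on $t_3$, that is, a solution of the potential Sawada--Kotera equation. Then $v$ comes from a polynomial BKP tau-function with $\ptl_3\tau=0$. These tau-functions are listed in \cite{KvdLSK}.
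\end{corollary}
\begin{proof}
Let $\pm\zeta_1,\ldots,\pm\zeta_n$ be the eigenvalues of $Z$. The part of highest degree of the restriction of $\tau_b$ is $\prod_i(x+3\zeta_i^2t_3+5\zeta_i^4t_5)$, so (a) follows from Theorem \ref{main}. In (b) this product does not depend on $t_3$, so $Z$ is nilpotent. By Lemma \ref{ext}, $\tau_b$ coincides with its translates in $t_3$.
\end{proof}

\begin{proposition}
$\cB_n$ is a smooth irreducible affine variety of dimension $2n$.
\end{proposition}
\begin{proof}
Fix $V$, and consider the map $(X,Z,u)\mapsto ZA-A^*Z-1$ to the space of self-adjoint operators. We claim that its differential is onto at every zero. Let $Y=Y^*$ be orthogonal to the image of the differential with respect to the trace form. Varying $X$, $Z$ and $u$ in turn gives
\[
YZ=ZY,\qquad AY=YA^*,\qquad YZu=0 .
\]
So $\ker Y$ contains $Zu$ and is invariant under $Z$ and $A^*$. On $V/\ker Y$ the relation $[Z,A^*]=1-2ZN$ becomes $[Z,A^*]=1$. Taking the trace gives $Y=0$, as claimed.

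Thus the zeros form a smooth affine variety of pure dimension $\dim Sp(V)+2n$. By Proposition \ref{inj}, $Sp(V)$ acts on it freely, so all orbits are closed. By Luna's slice theorem \cite{Lu}, the quotient $\cB_n$ is smooth and affine of pure dimension $2n$.

Each component is invariant under translation of $t_3$ and $t_5$. By the proof of Theorem \ref{single}, it therefore meets the open set where $p=\Pf(x-X)$ has no triple root. On this set, by Proposition \ref{cauchy}, the fibres of $b\mapsto p$ have dimension at most $n$. So its part where $p$ has a double root has dimension less than $2n$. Hence each component meets the open set where $p$ has simple roots, and that set is irreducible by Example \ref{ex}.
\end{proof}

\section{Tau-functions of the DKP and MDKP hierarchies}
Let $w$ be a finite linear combination of the $\Gamma_j$. Then $w^2$ is a scalar, and the anticommutation relations give
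\[
S(1\otimes w)=2w\otimes1-(1\otimes w)S,\qquad S(w\otimes1)=1\otimes2w-(w\otimes1)S .
\]
It follows that if $\tau$ is a BKP tau-function and $w\tau\ne0$, then the pair $(\tau,w\tau)$ satisfies (\ref{MDKP}) and $w\tau$ is a BKP tau-function (cf.\ \cite{KvdL}).

For $b\in\cB_n$ put
\[
\Pi_b(t,z)=\Pf\big(M(t)-2z(z^2-Z^2)^{-1}\big).
\]
This is a rational function of $z$, whose expansion at infinity is $\tau_b(t-2[z^{-1}])$. By (\ref{wave}), $\det(z+Z)\Pi_b(t,z)$ is a polynomial in $z$. Below, $\res_{z=0}$ is the ordinary residue at the point $0$.

\begin{theorem}\label{thD}
(a) The DKP tau-functions that are polynomial in $t_1$ are $\tau$ and $\tau\theta$, with $\tau$ as in Theorem \ref{main}(a).\\
(b) The pairs of MDKP tau-functions that are polynomial in $t_1$ are exactly the pairs of non-zero functions of the form
\[
\tau_0=c_0e^{c\cdot t}\,\tau_b(t),\qquad
\tau_1=e^{c\cdot t}\res_{z=0}\,h(z)e^{\xi(t,z)}\Pi_b(t,z)\,dz ,
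\]
where $c_0\in\C$, $c\cdot t=\sum_{k\ge3}c_kt_k$, $b\in\cB_n$ for some $n\ge0$, and $h\in\C[z,z^{-1}]$.
\end{theorem}
\begin{proof}
Part (a) is Theorem \ref{main}, since both DKP equations reduce to (\ref{BKP}). In (b), by Lemma \ref{lead}, we may assume that $c_0=1$ and $c\cdot t=0$.

Let $\tau_1$ be given by the formula. It lies in $\cR$, because $\Pi_b$ has a pole of order at most $2n$ at $z=0$. Choose a Laurent polynomial $\tilde h$, divisible by $\det(z+Z)$ in $\C[z,z^{-1}]$, such that $\tilde h-h=O(z^{2n})$ at $0$. Replacing $h$ by $\tilde h$ does not change the residue, and $\tilde h\Pi_b$ has no finite pole other than $0$. Hence $\tau_1=\Res\tilde h(z)\Gamma(z)\tau_b\,dz=w\tau_b$, with $w$ as above. So $(\tau_0,\tau_1)$ solves the MDKP hierarchy.

Conversely, let $(\tau_0,\tau_1)$ be a solution in $\cR$. By Lemma \ref{lead} and Theorem \ref{main}, we may assume that $\tau_0=\tau_b$ and that $\tau_1$ is a multiple of some $\tau_{b'}$. For times with finitely many non-zero entries, (\ref{BKP}) and (\ref{MDKP}) are then identities between integrals over a large circle. Fix $t'=(x',0,0,\ldots)$ with $\tau_0(t')\ne0$. Add to (\ref{MDKP}) the identity (\ref{BKP}) for $\tau_0$, multiplied by $\tau_1(t')/\tau_0(t')$. This gives
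\[
\tau_1(t)=\frac1{2\pi i}\oint h(z)e^{\xi(t,z)}\Pi_b(t,z)\,dz ,
\]
where $h$ is $e^{-x'z}$ times a rational function and does not depend on $t$. The residue of the integrand at $z=\zeta$ is $e^{\zeta x}$ times a polynomial in $x$. Since $\tau_1$ is a polynomial in $x$, the residues at all $\zeta\ne0$ vanish. In the residue at $0$ we may replace $h$ by a truncation of its Laurent series.
\end{proof}

If $Z$ is nilpotent and $c\cdot t=0$, then $\Pi_b$ has no finite pole other than $0$, and Theorem \ref{thD} gives the polynomial tau-functions of the DKP and MDKP hierarchies found by Kac and van de Leur \cite{KvdL}.

\end{document}
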